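\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\XP}{\mathrm{XP}}
\newcommand{\hES}{\widehat{\mathrm{ES}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\begin{center}
{\Large\bf Expected shortfall minimizes estimation risk\\[.3em] among coherent risk measures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2em
\noindent\textbf{Abstract:}~~We ask which coherent risk measure can be estimated most precisely at a given capital requirement. For a class of tails that includes the generalized Pareto, Student, lognormal and heavy Weibull tails, the answer is expected shortfall, at every sample size. Conditionally on the observations below the tail threshold, the sample expected shortfall is smaller in convex order than any coherent function of the data with the same mean. This property characterizes expected shortfall. In large samples, and under a shape condition on the mean excess function, no estimator of another coherent measure with the same value yields shorter confidence intervals. The ranking of asymptotic variances carries over to two-step estimators in conditional scale models. Finally, for every extreme value index $\gamma\in[0,1/2)$, expected shortfall is efficient in the limit of high capital requirements, whereas expectiles then need $(1-\gamma)^{-1/\gamma}\ge\mathrm e$ times as many observations.

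\section{Introduction}

Banks hold capital against an estimate of risk, so the choice of a risk measure also determines how noisy their capital is. When the Basel Committee replaced the 99\% value at risk (VaR) with the 97.5\% expected shortfall (ES), it adopted a coherent measure in the sense of Artzner et al.\ (1999) while keeping capital roughly unchanged. Infinitely many other coherent measures would have delivered the same capital. Moreover, ES is often criticized as hard to estimate under heavy tails (Yamai and Yoshiba, 2002; Danielsson and Zhou, 2016).

Its leading rival is the expectile (XP), the only law-invariant coherent measure that is elicitable (Ziegel, 2016). Fernandes, Henriques and Mendes (2026), henceforth FHM, derive prediction intervals for conditional expectiles in GARCH-type models. At equal nominal levels, their intervals are much tighter for expectiles than for ES. At comparable capital requirements, the order reverses in their larger simulated samples and for each of their four currencies. This leaves open whether expectiles, or any other coherent measure, can improve on ES once capital is held fixed.

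This paper shows that, for the usual heavy-tailed models, none can. Our main result is exact. Take any monotone, cash-additive and sublinear function of a sample of any size. Under a log-convexity condition on the tail, the sample ES with the same expected value has a smaller expected loss under \emph{every} convex loss function. The competitors include sample expectiles, spectral and higher-moment measures, age-weighted estimators and bootstrap averages of all these. A finite mean suffices. The proof finds coordinates for the order statistics in which their law is positively associated and the normalized gap between any coherent estimator and the sample ES is monotone.

Three large-sample results complete the picture. First, if the mean excess function has a suitable convex shape, ES uniquely minimizes the information bound among coherent measures with a given value. This covers the 97.5\% level for both Student designs of FHM. Second, in conditional scale models the first-step error contributes the same variance to all coherent measures with the same value, so the ranking is preserved. Third, at high levels the shape conditions become unnecessary, and the cost of elicitability converges to an explicit factor between $\mathrm e$ and $4$ in sample size.

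The literature mostly treats one measure at a time or compares a few of them. Belomestny and Kr\"atschmer (2012) obtain limit laws for plug-in estimators of coherent measures, and Bartl and Eckstein (2024) study optimal estimation of ES itself. Emmer, Kratz and Tasche (2015), Danielsson and Zhou (2016), Drapeau and Tadese (2019) and Li and Wang (2023) compare VaR, ES and expectiles in various ways. Wang and Zitikis (2021) characterize ES by economic axioms, whereas our characterization is statistical. Two papers are closest to ours. Aichele et al.\ (2025) define and represent the class of coherent estimators over which we optimize, and compare some of its members numerically. Zhou and Yuan (2026) optimize an asymptotic covariance over spectral measures. Their estimand is the vector of portfolio weights under elliptical returns, for which a single ES level is generally inefficient. We know of no earlier result that identifies the most precisely estimable coherent measure at a given capital requirement.

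Section~\ref{sec:risk} sets up the comparison, and Section~\ref{sec:main} states the results. Section~\ref{sec:num} evaluates them at the Basel level, and Section~\ref{sec:end} concludes. Assumptions and proofs are in Appendix~\ref{sec:app}.

\section{Coherent risk measures}\label{sec:risk}

Let $X$ be a loss with distribution function $F$, survival function $S=1-F$ and quantiles $q_\alpha=F^{-1}(\alpha)$. Risk lies in the upper tail. A functional is \emph{coherent} if it is monotone, cash additive, positively homogeneous and subadditive. By a coherent risk measure we mean a law-invariant coherent functional $\rho:L^2\to\R$ on an atomless probability space, and we write $\rho(F)$ for $\rho(X)$.

A \emph{spectrum} is a nondecreasing, left-continuous probability density $\varphi$ on $(0,1)$. It defines $\rho_\varphi(F)=\int_0^1\varphi F^{-1}$ (Acerbi, 2002). The spectrum of $\ES_\beta$ is $\varphi_\beta=\mathbf 1_{(\beta,1)}/(1-\beta)$, and every spectrum is a mixture
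\begin{equation}\label{eq:mix}
\varphi=\int_{[0,1)}\varphi_\beta\,\mu(\mathrm d\beta)
\end{equation}
for a probability measure $\mu$. A coherent risk measure that is finite on $L^p$ is Lipschitz on $L^p$ and is a pointwise maximum of spectral ones (Kusuoka, 2001; Ruszczy\'nski and Shapiro, 2006; Shapiro, 2013). Hence some spectrum \emph{supports} $\rho$ at $F$, meaning that $\rho_\varphi\le\rho$ and $\rho_\varphi(F)=\rho(F)$.

Let $m(t)=\E(X\mid X>t)$, and let $e(t)=m(t)-t$ be the mean excess function. For $\tau>1/2$, the expectile $c=\XP_\tau(F)$ solves $\tau\E(X-c)_+=(1-\tau)\E(c-X)_+$. For continuous $F$, it is supported by
\begin{equation}\label{eq:xp}
(1-\omega)\varphi_0+\omega\varphi_{F(c)},\qquad \omega=\frac{c-\E X}{m(c)-\E X}
\end{equation}
(Bellini et al., 2014; Drapeau and Tadese, 2019).

\subsection{Comparison at equal capital requirements}

A less conservative measure is usually easier to estimate, so a meaningful comparison must fix the capital. In finite samples, we fix the expected value of the estimator. A \emph{coherent estimator} is any coherent function $T:\R^n\to\R$ (Aichele et al., 2025). We do not require it to be symmetric. With $X_{(1)}\ge\dots\ge X_{(n)}$, $\kappa\in[1,n]$ and $k=\lfloor\kappa\rfloor$, the sample ES at level $1-\kappa/n$ is
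\[
\hES_\kappa=\kappa^{-1}\big\{X_{(1)}+\dots+X_{(k)}+(\kappa-k)X_{(k+1)}\big\}.
\]

In large samples, we fix $\rho(F)$. The relevant variance is
\[
V(\varphi)=\Var g_\varphi(X)\in(0,\infty],\qquad g_\varphi(x)=\int_{q_{1/2}}^x\varphi(F(y))\dd y .
\]
We write $g_\alpha$ and $V_\alpha$ when $\varphi=\varphi_\alpha$. Up to constants, $g_\alpha(x)=(x-q_\alpha)_+/(1-\alpha)$ and $g_0(x)=x$. For continuous and strictly increasing $F$ with finite variance, the sample ES and the sample expectile are asymptotically linear with influence function $g_\varphi-\E g_\varphi(X)$, for $\varphi_\alpha$ and \eqref{eq:xp} respectively (Zwingmann and Holzmann, 2016; Holzmann and Klar, 2016).

\subsection{Conditional risk measures}

In a conditional scale model, the loss is $y_t=\sigma_t\eta_t$, where $\sigma_t=\sigma_t(\theta_0)$ depends on the past and the innovations $\eta_t$ are iid with law $F$. The conditional risk is $c_{n+1}=\sigma_{n+1}\rho(F)$. Two measures that agree at $F$ thus prescribe the same capital at every date, and differ only in estimation risk. The two-step estimator is $\widehat c_{n+1}=\widetilde\sigma_{n+1}(\widehat\theta_n)\rho(\widehat F_n)$. Here $\widetilde\sigma_t$ is the feasible volatility recursion and $\widehat F_n$ is the empirical law of the residuals $y_t/\widetilde\sigma_t(\widehat\theta_n)$.

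\section{Estimation risk of coherent risk measures}\label{sec:main}

Let $X_1,\dots,X_n$ be iid with law $F$, and fix a threshold $u$. Let $N$ count the observations above $u$, and let $\G$ be generated by the dates and values of all the others.

\begin{theorem}[Optimality at every sample size]\label{thm:exact}
Let Assumption~\ref{a:tail} hold, and let $T$ be a coherent estimator. On the event $\{N\ge1,\ \E(T\mid\G)\ge m(u)\}$, there is a unique $\G$-measurable $\kappa\in[1,N]$ with $\E(\hES_\kappa\mid\G)=\E(T\mid\G)$, and
\[
\E\{\chi(\hES_\kappa)\mid\G\}\le\E\{\chi(T)\mid\G\}\qquad\text{for every convex }\chi:\R\to\R .
\]
If $\E X^2<\infty$, then also $\Var(T\mid\G)\ge\Var(\hES_\kappa\mid\G)+\E\{(T-\hES_\kappa)^2\mid\G\}$. If $\Pr(X>u)=1$, these statements hold unconditionally, with nonrandom $\kappa$, for every coherent estimator.
\end{theorem}

Assumption~\ref{a:tail} requires $(x-u)^2(\log f)''(x)$ to be nonnegative and nondecreasing beyond $u$, where $f$ is the density. It places no restriction on $F$ below $u$, apart from integrability. It holds for generalized Pareto tails with index $\gamma\in[0,1)$, Student $t_\nu$ tails beyond $\sqrt\nu$, lognormal tails, and Weibull and gamma tails with shape at most one. The condition $\E(T\mid\G)\ge m(u)$ says that the capital reaches into this tail.

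The choices $\chi(x)=(x-c)^2$ and $\chi(x)=(c-x)_+$ show that the sample ES has the smaller mean squared error, and the smaller expected capital deficit, around every target $c$. Among generalized Pareto laws the condition $\gamma\ge0$ is sharp: Proposition~\ref{p:sharp} shows that the conclusion fails for every $\gamma<0$ and $n\ge3$.

\begin{corollary}[Characterization of expected shortfall]\label{c:char}
Let Assumption~\ref{a:tail} hold with $\Pr(X>u)=1$ and $\E X^2<\infty$. The plug-in estimator of a coherent risk measure $\rho$ has minimum variance among coherent estimators with the same mean, for infinitely many $n$, if and only if $\rho=\ES_\alpha$ for some $\alpha\in[0,1)$.
\end{corollary}

In large samples we can drop the conditioning and admit arbitrary estimators. For bounded $h$ with $\E h(X)=0$, let $\mathrm dF_t=(1+th)\dd F$, and let $P_{n,s}$ be the law of $n$ independent draws from $F_{s/\sqrt n}$. The intervals $T_n\pm r/\sqrt n$ are \emph{locally valid} for $\rho$ at level $1-\varepsilon$ if, for every such $h$,
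\[
\liminf_{n\to\infty}\ \inf_{0\le s\le1}P_{n,s}\big\{\sqrt n\,|T_n-\rho(F_{s/\sqrt n})|\le r\big\}\ge1-\varepsilon .
\]

\begin{theorem}[Efficiency]\label{thm:eff}
Let Assumption~\ref{a:reg} hold, and let $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{a:me}, every spectrum with $\rho_\varphi(F)\ge\ES_\alpha(F)$ satisfies
\[
V(\varphi)\ge V_\alpha+\Var\{g_\varphi(X)-g_\alpha(X)\}.
\]
\item[(ii)] If $\varphi$ supports $\rho$ at $F$, all locally valid intervals for $\rho$ have $r\ge z_{1-\varepsilon/2}V(\varphi)^{1/2}$, where $z_{1-\varepsilon/2}$ is the Gaussian quantile. For $\rho=\ES_\alpha$, the sample ES attains this bound.
\end{enumerate}
\end{theorem}

Together, the two parts cover every estimator of every coherent measure that is at least as conservative at $F$, differentiable or not. Its intervals are strictly longer than those of the sample ES unless $\varphi_\alpha$ is its only supporting spectrum. Assumption~\ref{a:reg} asks for a density and a finite variance. Assumption~\ref{a:me} says that the mean excess function is convex and nondecreasing beyond $q_\alpha$, and that its slope below $q_\alpha$ never exceeds its slope at $q_\alpha$. For Student laws it reduces to $f(q_\alpha)(\ES_\alpha-q_\alpha)\ge1-\alpha$.

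We next turn to conditional scale models. Let $D_t=\partial_\theta\log\sigma_t(\theta_0)$, $J=\E D_t$, $I=\E D_tD_t'$ and $\Delta_t=D_t-J$. Let $F_n$ be the empirical law of the true innovations, and let $s(\eta_t)$ be the normalized first-step score of Assumption~\ref{a:garch}.

\begin{theorem}[Two-step estimators]\label{thm:garch}
Let Assumptions~\ref{a:reg} and~\ref{a:garch} hold. Let $\rho$ be a coherent risk measure that is finite on $L^p$ for some $p\in[1,2)$, and put $c=\rho(F)$. Then
\[
\sqrt n(\widehat c_{n+1}-c_{n+1})=\sigma_{n+1}\big[\sqrt n\{\rho(F_n)-c\}+c\,\Delta_{n+1}'\sqrt n(\widehat\theta_n-\theta_0)\big]+o_p(1).
\]
Suppose also that $\rho(F_n)$ is asymptotically linear with influence function $g_\varphi-\E g_\varphi(X)$, where $\varphi$ supports $\rho$ at $F$ and $V(\varphi)<\infty$. Put
\[
W_{n+1}(\varphi)=\sigma_{n+1}^2\big[V(\varphi)+c^2\,\E s^2(\eta_1)\,\Delta_{n+1}'I^{-1}\Delta_{n+1}\big].
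\]
Then $\sqrt n(\widehat c_{n+1}-c_{n+1})/W_{n+1}(\varphi)^{1/2}$ is asymptotically $\mathcal N(0,1)$ and asymptotically independent of $(\sigma_{n+1},D_{n+1})$. If $c=\ES_\alpha(F)$ and Assumption~\ref{a:me} holds, then $W_{n+1}(\varphi)>W_{n+1}(\varphi_\alpha)$ in every state, unless $\varphi=\varphi_\alpha$.
\end{theorem}

Expansions of this kind are due to Gao and Song (2008) and Francq and Zako\"ian (2015) for quantile-based measures, and to FHM for expectiles. What matters here is that the first-step term depends on $\rho$ only through $c$. Since \eqref{eq:xp} never equals $\varphi_\alpha$, the Wald prediction intervals for the expectile are asymptotically wider than those for the matching ES on every date.

Our last result removes the shape conditions. Let $V^*(c)=\inf\{V(\varphi):\rho_\varphi(F)\ge c\}$. Let $V_\alpha^{\XP}$ be the asymptotic variance of the sample expectile at the level $\tau$ that solves $\XP_\tau(F)=\ES_\alpha(F)$.

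\begin{theorem}[High capital requirements]\label{thm:evt}
Let Assumptions~\ref{a:reg} and~\ref{a:evt} hold, so that $F$ has extreme value index $\gamma\in[0,1/2)$. As $\alpha\to1$,
\[
\frac{V_\alpha}{V^*(\ES_\alpha(F))}\longrightarrow1
\qquad\text{and}\qquad
\frac{V_\alpha^{\XP}}{V_\alpha}\longrightarrow(1-\gamma)^{-1/\gamma}\in[\mathrm e,4),
\]
where the second limit equals $\mathrm e$ at $\gamma=0$. In the setting of Theorem~\ref{thm:garch}, the corresponding ratio of prediction variances has the same limit in every state.
\end{theorem}

Requiring elicitability on top of coherence thus lengthens intervals at high levels by a factor between $1.64$ and $2$, even for Gaussian losses. The constant $(1-\gamma)^{-1/\gamma}$ also appears in Li and Wang (2023), as the ratio of tail probabilities that equates ES and VaR.

\section{Numerical illustration}\label{sec:num}

Table~\ref{tab} evaluates the variances at the Basel level for the two Student designs of FHM. It uses \eqref{eq:xp} and the truncated moments
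\[
m(t)=\frac{(\nu+t^2)f(t)}{(\nu-1)S(t)},\qquad \E(X^2\mid X>t)=\frac{\nu+(\nu-1)\,t\,m(t)}{\nu-2}.
\]
Both designs have $e'(q_\alpha)>0$, so Theorem~\ref{thm:eff} applies. The expectile needs more than twice as many observations as ES. The common first-step term of Theorem~\ref{thm:garch} pulls the ratio of prediction variances toward one. This agrees qualitatively with the excess lengths of 20\% to 25\% that FHM report at approximately matched capital.

\begin{table}[ht]\centering
\caption{Expected shortfall at $\alpha=0.975$ and the expectile with the same value. Entries refer to unstandardized Student laws. The last column is the limit in Theorem~\ref{thm:evt}.}\label{tab}
\smallskip
\begin{tabular}{cccccccc}\toprule
&$q_\alpha$&$\ES_\alpha$&$e'(q_\alpha)$&$V_\alpha$&$V_\alpha^{\XP}$&ratio&limit\\\midrule
$t_4$&2.776&3.994&0.245&165.1&446.4&2.70&3.16\\
$t_8$&2.306&2.970&0.036&37.3&79.3&2.13&2.91\\\bottomrule
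\end{tabular}
\end{table}

Coherence matters for the ranking. For $S(x)=x^{-3}$, the ratio of the asymptotic variance of the sample VaR to that of the matching sample ES tends to $27/32$ at high levels. Earlier findings in favor of VaR under very heavy tails are therefore compatible with our results.

\section{Conclusion}\label{sec:end}

Under the tail conditions of this paper, a regulator who wants a coherent measure and has fixed the amount of capital cannot reduce estimation risk by moving away from expected shortfall. Expectiles offer elicitability, but at high levels they need at least $\mathrm e$ times as much data.

Two questions remain. For two-sided losses, Theorem~\ref{thm:exact} conditions on the body of the sample, and the matching level depends on it. We have an unconditional version only in large samples. In addition, our lower bound for arbitrary estimators concerns iid data, so it would be useful to extend it to joint estimation of the volatility parameters.

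\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Acerbi, C. (2002). Spectral measures of risk: A coherent representation of subjective risk aversion. \emph{Journal of Banking and Finance} 26, 1505--1518.

Aichele, M., Cialenco, I., Jelito, D. and Pitera, M. (2025). Coherent estimation of risk measures. arXiv:2510.05809.

Artzner, P., Delbaen, F., Eber, J.-M. and Heath, D. (1999). Coherent measures of risk. \emph{Mathematical Finance} 9, 203--228.

Barlow, R. and Proschan, F. (1975). \emph{Statistical Theory of Reliability and Life Testing}. Holt, Rinehart and Winston.

Bartl, D. and Eckstein, S. (2024). Optimal nonparametric estimation of the expected shortfall risk. arXiv:2405.00357.

Bellini, F., Klar, B., M\"uller, A. and Rosazza Gianin, E. (2014). Generalized quantiles as risk measures. \emph{Insurance: Mathematics and Economics} 54, 41--48.

Belomestny, D. and Kr\"atschmer, V. (2012). Central limit theorems for law-invariant coherent risk measures. \emph{Journal of Applied Probability} 49, 1--21.

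Danielsson, J. and Zhou, C. (2016). Why risk is so hard to measure. De Nederlandsche Bank Working Paper 494.

de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.

Drapeau, S. and Tadese, M. (2019). Relative bound and asymptotic comparison of expectile with respect to expected shortfall. arXiv:1906.09729.

Emmer, S., Kratz, M. and Tasche, D. (2015). What is the best risk measure in practice? \emph{Journal of Risk} 18, 31--60.

Fernandes, M., Henriques, V. and Mendes, E. F. (2026). Estimation risk in conditional expectiles. arXiv:2609.02673.

Fortuin, C., Kasteleyn, P. and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. \emph{Communications in Mathematical Physics} 22, 89--103.

Francq, C. and Zako\"ian, J.-M. (2015). Risk-parameter estimation in volatility models. \emph{Journal of Econometrics} 184, 158--173.

Gao, F. and Song, F. (2008). Estimation risk in GARCH VaR and ES estimates. \emph{Econometric Theory} 24, 1404--1424.

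Hall, W. J. and Wellner, J. (1981). Mean residual life. In \emph{Statistics and Related Topics}, 169--184. North-Holland.

Holzmann, H. and Klar, B. (2016). Expectile asymptotics. \emph{Electronic Journal of Statistics} 10, 2355--2371.

Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related correlation inequalities I. \emph{Journal of Multivariate Analysis} 10, 467--498.

Kusuoka, S. (2001). On law invariant coherent risk measures. \emph{Advances in Mathematical Economics} 3, 83--95.

Li, H. and Wang, R. (2023). PELVE: Probability equivalent level of VaR and ES. \emph{Journal of Econometrics} 234, 353--370.

Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

Ruszczy\'nski, A. and Shapiro, A. (2006). Optimization of convex risk functions. \emph{Mathematics of Operations Research} 31, 433--452.

Shapiro, A. (2013). On Kusuoka representation of law invariant risk measures. \emph{Mathematics of Operations Research} 38, 142--152.

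Wang, R. and Zitikis, R. (2021). An axiomatic foundation for the expected shortfall. \emph{Management Science} 67, 1413--1429.

Yamai, Y. and Yoshiba, T. (2002). Comparative analyses of expected shortfall and value-at-risk: Their estimation error, decomposition, and optimization. \emph{Monetary and Economic Studies} 20, 87--121.

Zhou, K. and Yuan, M. (2026). Efficient and adaptive estimation of portfolio weights with spectral risk measures. arXiv:2609.31994.

Ziegel, J. (2016). Coherence and elicitability. \emph{Mathematical Finance} 26, 901--918.

Zwingmann, T. and Holzmann, H. (2016). Asymptotics for the expected shortfall. arXiv:1611.07222.\par}

\appendix
\section{Technical Appendix}\label{sec:app}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Conditions and notation}

Write $\pi(t)=\E(X-t)_+=S(t)e(t)$, $v(t)=\Var(X\mid X>t)$ and $\ell=\log f$.

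\begin{assumption}[Log-convex tail]\label{a:tail}
$\E|X|<\infty$. On $(u,\infty)$, $F$ has a positive, three times continuously differentiable density $f$, and $(x-u)^2\ell''(x)$ is nonnegative and nondecreasing.
\end{assumption}

Equivalently, both $\ell(x)$ and $(x-u)\ell'(x)$ are convex. The condition is preserved by raising the threshold and by multiplying densities, so it also covers exponentially tempered tails.

\begin{assumption}[Regularity]\label{a:reg}
$\E X^2<\infty$, and $F$ has a density that is positive and continuous on $(l,\infty)$ and zero elsewhere, for some $l\ge-\infty$.
\end{assumption}

Under Assumption~\ref{a:reg}, $m'=1+e'=fe/S>0$ on $(l,\infty)$.

\begin{assumption}[Mean excess function]\label{a:me}
$e'(q_\alpha)\ge0$, $e'\le e'(q_\alpha)$ on $(l,q_\alpha)$, and $e'$ is nondecreasing on $[q_\alpha,\infty)$.
\end{assumption}

\begin{assumption}[Conditional scale model]\label{a:garch}
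\ 
\begin{enumerate}
\item[(a)] The variables $\sigma_t>0$, $D_t$ and $B_t\ge0$ are time-invariant measurable functions of $(\eta_{t-1},\eta_{t-2},\dots)$, $\E\|D_t\|^2+\E B_t^2<\infty$, and $I$ is nonsingular.
\item[(b)] For $\theta$ near $\theta_0$, $|\sigma_t/\widetilde\sigma_t(\theta)-1+D_t'(\theta-\theta_0)|\le B_t\|\theta-\theta_0\|^2+\epsilon_t$, where $\epsilon_t\to0$ geometrically almost surely.
\item[(c)] $\sqrt n(\widehat\theta_n-\theta_0)=I^{-1}n^{-1/2}\sum_{t\le n}D_ts(\eta_t)+o_p(1)$, with $\E s(\eta_1)=0$ and $\E s^2(\eta_1)<\infty$.
\item[(d)] $\xi'D_t=1$ almost surely for a constant vector $\xi$.
\end{enumerate}
\end{assumption}

Parts (a) to (c) hold for quasi-maximum likelihood under the conditions of FHM. Part (d) holds when the model is closed under rescaling, a property exploited by Francq and Zako\"ian (2015). For GARCH and GJR-GARCH, $\xi$ is $2\theta_0$ with the coefficients of the lagged variances set to zero.

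\begin{assumption}[Domain of attraction]\label{a:evt}
For some $\gamma\in[0,1/2)$ and $a_p>0$, and every $z>0$,
\[
x_p(z):=\frac{q_{1-pz}-q_{1-p}}{a_p}\longrightarrow x_0(z):=\frac{z^{-\gamma}-1}{\gamma}\qquad\text{as }p\to0 .
\]
\end{assumption}

Expressions at $\gamma=0$ are understood as limits.

\begin{proposition}[Examples]\label{p:ex}
Assumption~\ref{a:tail} holds for the tails listed after Theorem~\ref{thm:exact}. A Student law with $\nu>2$ satisfies Assumption~\ref{a:me} whenever $f(q_\alpha)e(q_\alpha)\ge1-\alpha$.
\end{proposition}

\begin{proof}
Take $u=0$ and unit scale. Then $x^2\ell''(x)$ equals $\gamma(1+\gamma)x^2/(1+\gamma x)^2$ for the generalized Pareto law, $(1-k)(1+kx^k)$ for the Weibull law with shape $k$, and $1-k$ for the gamma law. For the lognormal law it equals $1+(\log x-1)/\sigma^2$, so any $u\ge\exp(1-\sigma^2)$ works.

For the Student law, put $y=x/\sqrt\nu\ge1$. Then $\ell''\ge0$ and $(x-\sqrt\nu)\ell'(x)=(\nu+1)\{(1+y)/(1+y^2)-1\}$. The second derivative of the latter has the sign of $(y-1)(y^2+4y+1)\ge0$.

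For the last claim, it suffices to show that $m'$ is nondecreasing. The formula for $m$ in Section~\ref{sec:num} gives $(\nu+t^2)m'=(\nu-1)m(m-t)$. Hence $m'\to0$ at $-\infty$ and $m'\to k:=\nu/(\nu-1)$ at $+\infty$. Differentiating twice,
\[
(\nu+t^2)m'''=\{(\nu-1)(2m-t)-4t\}m''+2(\nu-1)m'(m'-k).
\]
So $m'$ has no local maximum above $k$, whence $m'\le k$. It also has no local minimum below $k$. If $m'$ decreased anywhere, its convergence to $k$ would produce such a minimum.
\end{proof}

\subsection{Auxiliary results}

Let $x_1>\dots>x_N>x_{N+1}:=0$. Define the total-time-on-test type sums (Barlow and Proschan, 1975)
\[
Z_j=\sum_{i\le j}(x_i-x_{j+1}),\qquad j=1,\dots,N .
\]
With $Z_0=0$, we have $Z_j-Z_{j-1}=j(x_j-x_{j+1})$. So $x\mapsto Z$ is a linear bijection onto $\{0<Z_1<\dots<Z_N\}$. The coordinates
\[
r_j=\log(Z_j/Z_{j+1})\quad(j<N),\qquad r_N=\log Z_N
\]
range over the product set $\mathcal R=(-\infty,0)^{N-1}\times\R$, and $Z_j=\exp(r_j+\dots+r_N)$.

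For $j<N$, let $I_j=\{1,\dots,j+1\}$ and let $b_j$ be the mean of the $x_i$ over $I_j$. Let $I_N=\{1,\dots,N\}$ and $b_N=0$. Then $b_1\ge\dots\ge b_N=0$. Adding $\log\lambda$ to $r_j$ multiplies $Z_1,\dots,Z_j$ by $\lambda$ and fixes the other sums. It therefore replaces $x$ with
\begin{equation}\label{eq:dil}
x_i'=b_j+\lambda(x_i-b_j)\quad(i\in I_j),\qquad x_i'=x_i\quad(i\notin I_j).
\end{equation}
Indeed, for $j<N$ this map scales the differences within $I_j$ and preserves the sum over $I_j$. For $j=N$ it scales the whole vector.

\begin{lemma}[Association]\label{l:fkg}
Let Assumption~\ref{a:tail} hold with $u=0$, and let $x$ be an ordered sample of size $N$ from $F$ given $X>0$. Fix $k\le N$, and let $\widetilde P$ have density $Z_k/\E Z_k$ with respect to the law of $x$. Under $\widetilde P$, any two nondecreasing functions of $r$, one integrable and one bounded, have nonnegative covariance.
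\end{lemma}

\begin{proof}
The Jacobian of $r\mapsto Z$ is $\prod_jZ_j$. Hence the log-density of $r$ under $\widetilde P$ is $L=\sum_i\ell(x_i)$ plus an affine function of $r$. By \eqref{eq:dil}, $\partial_jx_i=(x_i-b_j)\mathbf 1(i\in I_j)$, so $\partial_jL=\sum_{i\in I_j}(x_i-b_j)\ell'(x_i)$.

Let $j<j'$ and $i\in I_j\subset I_{j'}$. Then $\partial_{j'}x_i=x_i-b_{j'}$, and averaging over $I_j$ gives $\partial_{j'}(x_i-b_j)=x_i-b_j$. Therefore $\partial_{j'}\partial_jL=A(b_{j'})$, where
\[
A(b)=\sum_{i\in I_j}(x_i-b_j)\{\ell'(x_i)+(x_i-b)\ell''(x_i)\}.
\]
The function $A$ is affine and $0\le b_{j'}\le b_j$, so we only need its sign at $0$ and at $b_j$. Since $b_j$ is the mean over $I_j$, we have $\sum_{I_j}(x_i-b_j)\psi(x_i)\ge0$ for every nondecreasing $\psi$. Taking $\psi=(x\ell')'$ gives $A(0)\ge0$. Taking $\psi=\ell'$ and using $\ell''\ge0$ gives $A(b_j)\ge0$.

A positive density on a product of intervals whose logarithm has nonnegative mixed partial derivatives is multivariate totally positive of order two. Nondecreasing functions are positively correlated under such a density (Fortuin, Kasteleyn and Ginibre, 1971; Karlin and Rinott, 1980). Truncation extends this from bounded to integrable functions.
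\end{proof}

\begin{lemma}[Monotonicity]\label{l:mono}
Let $T$ be a coherent estimator that is symmetric in its first $N$ arguments. Evaluate it at $(x,x^-)$, where $x^-\in(-\infty,0]^{n-N}$ is fixed. Let $\kappa\in[1,N]$, $k=\lfloor\kappa\rfloor$ and $T^*=\hES_\kappa$. Then $T^*$ and $H=(T-T^*)/Z_k$ are nondecreasing on $\mathcal R$.
\end{lemma}

\begin{proof}
Consider the move \eqref{eq:dil} with $\lambda>1$, between two points of $\mathcal R$.

Suppose that $j<k$. Then $Z_k$ is unchanged. So is $T^*$, because the move preserves the sum over $I_j\subset\{1,\dots,k\}$. The vector $x$ is a convex combination of permutations of $x'$. Convexity and symmetry give $T(x',x^-)\ge T(x,x^-)$, so $H$ does not decrease.

Suppose that $j\ge k$. Then $Z_k$ is multiplied by $\lambda$. All coordinates that enter $T^*$ lie in $I_j$, so
\[
T^*(x')=b_j+\lambda\{T^*(x)-b_j\}.
\]
This is at least $T^*(x)$, because $T^*(x)\ge b_j$. Every coordinate outside $I_j$, including those of $x^-$, is at most $b_j$. Dilating these coordinates about $b_j$ as well would lower them. By monotonicity, cash additivity and homogeneity,
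\[
T(x',x^-)\ge b_j+\lambda\{T(x,x^-)-b_j\}.
\]
Subtracting the two displays and dividing by $\lambda Z_k$ gives $H(x')\ge H(x)$.
\end{proof}

\subsection{Optimality at every sample size}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By cash additivity, take $u=0$. All expectations below are conditional on $\G$, so the $N$ exceedances are iid and the other observations are fixed nonpositive numbers.

Coherence gives $\min_iX_i\le T\le X_{(1)}=\hES_1$. On $[1,N]$, the function $\kappa\mapsto\E\hES_\kappa$ is continuous and strictly decreasing, with value $m(0)$ at $N$. Hence $\kappa$ exists, is unique and is $\G$-measurable. Put $T^*=\hES_\kappa$ and $k=\lfloor\kappa\rfloor$.

Let $\bar T$ be the average of $T$ over the permutations of the exceedances. It is coherent and symmetric in them. Apply Lemma~\ref{l:mono} to $\bar T$, and note that $\widetilde\E H=\E(T-T^*)/\E Z_k=0$. For bounded nondecreasing $\psi$, exchangeability and Lemma~\ref{l:fkg} yield
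\begin{equation}\label{eq:key}
\E\{(T-T^*)\psi(T^*)\}=\E Z_k\;\widetilde\E\{H\psi(T^*)\}\ge\E Z_k\;\widetilde\E H\;\widetilde\E\psi(T^*)=0 .
\end{equation}
Since $(T-t)_+\ge(T^*-t)_++(T-T^*)\mathbf 1(T^*>t)$, we obtain $\E(T-t)_+\ge\E(T^*-t)_+$ for every $t$. With equal means, this is the convex order.

If $\E X^2<\infty$, let $\psi$ approach the identity in \eqref{eq:key}. Then $\Cov(T-T^*,T^*)\ge0$, which gives the variance inequality. Finally, if $\Pr(X>0)=1$, then $\G$ is trivial and $N=n$. Moreover, $\bar T$ is at least the sample mean by convexity and symmetry, so $\E T\ge m(0)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:char}]
The plug-in estimator of $\ES_\alpha$ is $\hES_\kappa$ with $\kappa=\max\{1,n(1-\alpha)\}$, which proves sufficiency.

Conversely, suppose that the plug-in estimator $T_n$ of $\rho$ has minimum variance. The variance inequality forces $T_n=\hES_{\kappa_n}$ almost everywhere on $(u,\infty)^n$. By continuity and cash additivity, the equality holds on $\R^n$. Put $\alpha_n=1-\kappa_n/n$, and pass to a subsequence along which $\alpha_n\to\alpha\in[0,1]$.

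Any law $G$ with finite variance is a quadratic Wasserstein limit of empirical laws $G_n$ of size $n$. Hence $\rho(G)=\lim\rho(G_n)=\lim\ES_{\alpha_n}(G_n)$. If $\alpha=1$, then $\rho(G)\ge\ES_\beta(G)$ for all $\beta<1$, which is impossible when $G$ is unbounded above. So $\alpha<1$ and $\rho=\ES_\alpha$.
\end{proof}

\begin{proposition}[Sharpness]\label{p:sharp}
If $F$ is generalized Pareto with $\gamma<0$ and $n\ge3$, some coherent estimator has the same mean as $\hES_2$ and a smaller variance.
\end{proposition}

\begin{proof}
Take unit scale. Let $Y_1=X_{(1)}-X_{(2)}=2(\hES_1-\hES_2)$, $Y_2=\hES_2-X_{(3)}=3(\hES_2-\hES_3)$ and $Y=Y_1/\E Y_1-Y_2/\E Y_2$. For small $\delta>0$, the estimator $\hES_2+\delta Y$ is a convex combination of $\hES_1,\hES_2,\hES_3$, and it has the same mean as $\hES_2$.

Given $X_{(3)}=x$, the two largest observations are $x+(1+\gamma x)U_i$, with $U_1,U_2$ iid from $F$. Hence $\Cov(Y,\hES_2)$ is a positive multiple of
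\[
\frac{\E|U_1^2-U_2^2|}{\E|U_1-U_2|}-\frac{\E(U_1+U_2)^2}{\E(U_1+U_2)}
=\frac3{1-2\gamma}-\Big(\frac2{1-2\gamma}+\frac1{1-\gamma}\Big)=\frac{\gamma}{(1-\gamma)(1-2\gamma)} .
\]
To compute the first ratio, use that $\min(U_1,U_2)$ is generalized Pareto with index $\gamma/2$ and scale $1/2$. The covariance is negative, so the variance falls for small $\delta$.
\end{proof}

\subsection{Efficiency in large samples}

For nondecreasing absolutely continuous $g$ and nondecreasing $h$ with finite variances, Hoeffding's identity reads $\Cov\{g(X),h(X)\}=\int g'(x)\Cov\{\mathbf 1(X>x),h(X)\}\dd x$. The integrand is nonnegative. By \eqref{eq:mix} and Tonelli's theorem, if $V(\varphi)<\infty$ then
\begin{equation}\label{eq:cov}
\Cov(g_\varphi,g_\alpha)=\int\Cov(g_\beta,g_\alpha)\,\mu(\mathrm d\beta),\qquad \rho_\varphi(F)=\int\ES_\beta(F)\,\mu(\mathrm d\beta),
\end{equation}
where we omit the argument $X$. The same identity shows that $\varphi\ge k\varphi_\beta$ with $k\ge0$ implies $V(\varphi)\ge k^2V_\beta$.

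\begin{proof}[Proof of Theorem~\ref{thm:eff}(i)]
Assume that $V(\varphi)<\infty$. Let $q=q_\alpha$ and $C(t)=(1-\alpha)\Cov(g_{F(t)},g_\alpha)$. We will find $\lambda>0$ such that
\begin{equation}\label{eq:line}
C(t)\ge C(q)+\lambda\{m(t)-m(q)\}\qquad\text{for all }t>l .
\end{equation}
Letting $t\downarrow l$ extends \eqref{eq:line} to the level $\beta=0$. Integrating against $\mu$ and using \eqref{eq:cov} gives $\Cov(g_\varphi,g_\alpha)\ge V_\alpha$. The claim then follows by expanding $\Var\{g_\alpha+(g_\varphi-g_\alpha)\}$.

\smallskip\noindent\emph{Step 1: slopes.}
Put $w=1-1/m'$ and $b=m(q)+v(q)/e(q)$. Direct calculation gives
\[
C(t)=v(t)+e(t)\{m(t)-q-\pi(q)\}\quad(t\ge q),\qquad C(t)=\pi(q)\,\frac{b-t-\pi(t)}{S(t)}\quad(t\le q).
\]
Also $(Sv)'=-fe^2$. Hence $v'=m'(v/e-e)$ and $v(t)=\E\{e^2(X)\mid X>t\}$, as in Hall and Wellner (1981). Differentiating,
\[
\frac{C'}{m'}=\frac ve+w\{m-q-\pi(q)\}\quad(t>q),\qquad
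\frac{C'}{m'}=\pi(q)\,\frac{b-m+wFe}{\pi}\quad(t<q).
\]
Both expressions tend to $\lambda:=v(q)/e(q)+\alpha w(q)e(q)>0$ at $q$. To prove \eqref{eq:line}, it suffices to show that $C'/m'\ge\lambda$ to the right of $q$ and $C'/m'\le\lambda$ to the left.

\smallskip\noindent\emph{Step 2: $t>q$.}
On $[q,\infty)$, the functions $w$, $e$ and $m-q-\pi(q)$ are nonnegative and nondecreasing. View $w$ as a function of the cumulative hazard $\Lambda=-\log S$. It is the derivative of $\log e$ with respect to $\Lambda$. Given $X>t$, the variable $\Lambda(X)-\Lambda(t)$ is standard exponential, so
\[
\frac{v(t)}{e^2(t)}=\int_0^\infty\exp\Big(-y+2\int_{\Lambda(t)}^{\Lambda(t)+y}w\dd\Lambda\Big)\dd y .
\]
This is at least one and nondecreasing on $[q,\infty)$. So $v/e$ is nondecreasing there, and so is $C'/m'$.

\smallskip\noindent\emph{Step 3: $t<q$.}
Let $R=\{b-m+w(q)Fe\}/\pi$. Since $w\le w(q)$, we have $C'/m'\le\pi(q)R$, while $\pi(q)R(q)=\lambda$. Using $\pi'=-\pi/e$ and $fe+Fe'+F=m'$,
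\[
\pi R'=\frac{b-m}{e}-\frac{m'}{m'(q)}\ge\frac{b-m}{e}-1 .
\]
Suppose that $R(t)>R(q)$. As $v(q)\ge e^2(q)$ and $w(q)\ge0$,
\[
\frac{\{b-m(t)\}/e(t)+w(q)F(t)}{S(t)}=R(t)>R(q)\ge\frac{1+w(q)\alpha}{1-\alpha}\ge\frac{1+w(q)F(t)}{S(t)} .
\]
Hence $b-m(t)>e(t)$ and $R'(t)>0$. Thus $R$ increases wherever it exceeds $R(q)$, and could never return to $R(q)$ at $q$. We conclude that $R\le R(q)$ on $(l,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}(ii)]
For bounded $h$ with mean zero, let $K(x)=\E\{h(X)\mathbf 1(X>x)\}$. Then $F_t=F-tK$, and
\begin{equation}\label{eq:der}
\rho_\varphi(F_t)-\rho_\varphi(F)=\int_\R\int_{F(x)-tK(x)}^{F(x)}\varphi(y)\dd y\dd x .
\end{equation}
Take $h$ nondecreasing with unit variance, so that $K\ge0$. Fix $0<\zeta<\int\varphi(F)K\dd x$. Since $\varphi$ supports $\rho$, Fatou's lemma gives $\rho(F_t)-\rho(F)\ge\zeta t$ for small $t>0$.

Fix $r'>r$ and an integer $M$, and put $\bar s=2r'M/\zeta$. The function $d_n(s)=\sqrt n\{\rho(F_{s/\sqrt n})-\rho(F)\}$ is continuous, and $d_n(\bar s)\ge2r'M$ for large $n$. Choose $0=s_{n,0}<\dots<s_{n,M}\le\bar s$ with $d_n(s_{n,j})=2r'j$. Along a subsequence, $s_{n,j}\to s_j$ for every $j$.

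The $M+1$ coverage events at these points are disjoint. Their probabilities therefore sum to at most the expected maximum of the likelihood ratios $\prod_i\{1+s_{n,j}h(X_i)/\sqrt n\}$ under $F$. These ratios are bounded in $L^2$ and converge jointly in law to $\exp(s_jZ-s_j^2/2)$, with $Z$ standard Gaussian. Local validity, applied to $\bar sh$, gives
\[
(M+1)(1-\varepsilon)\le\int\max_j\Phi'(x-s_j)\dd x=1+\sum_{j=1}^M\Big\{2\Phi\Big(\frac{s_j-s_{j-1}}2\Big)-1\Big\}\le1+M\{2\Phi(r'/\zeta)-1\}.
\]
The last step uses the concavity of the Gaussian distribution function $\Phi$ on $[0,\infty)$. Letting $M\to\infty$ and $r'\downarrow r$ yields $r\ge z_{1-\varepsilon/2}\,\zeta$.

Now let $h$ be the standardized version of a truncation $\widetilde g$ of $g_\varphi$. Then $\int\varphi(F)K\ge\int\widetilde g'K=\{\Var\widetilde g(X)\}^{1/2}$, which tends to $V(\varphi)^{1/2}$ as the truncation is removed. This proves the lower bound.

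For attainment, let $h$ be any bounded function with mean zero, and let $s_n\to s$. By \eqref{eq:der} and dominated convergence, $d_n(s_n)\to s\Cov(g_\alpha,h)$ when $\rho=\ES_\alpha$. By asymptotic linearity and Le Cam's third lemma, $\sqrt n\{\hES_{n(1-\alpha)}-\ES_\alpha(F)\}$ converges under $P_{n,s_n}$ to $\mathcal N(s\Cov(g_\alpha,h),V_\alpha)$. So the coverage tends to $1-\varepsilon$ uniformly in $s$.
\end{proof}

\subsection{Two-step estimators}

\begin{proof}[Proof of Theorem~\ref{thm:garch}]
Let $\Psi(\delta)=\rho\{\eta_1(1-D_1'\delta)\}$. Let $\Psi_n(\delta)$ be the value of $\rho$ at the empirical law of $\eta_t(1-D_t'\delta)$, $t\le n$. Both functions are convex.

\smallskip\noindent\emph{Step 1: $\nabla\Psi(0)=-cJ$.}
The directional derivative of $\Psi$ at zero is $\max_Z\E(-Z\eta_1D_1'\delta)$, over the subgradients $Z$ of $\rho$ at $\eta_1$. Each of them satisfies $\E Z\eta_1=c$, and $\E ZY\le c$ for every $Y$ with law $F$. So $(Z,\eta_1)$ maximizes the covariance given the marginals, and is comonotone. Since $F$ is continuous, $Z$ is a function of $\eta_1$, and hence independent of $D_1$. Thus $\E Z\eta_1D_1=cJ$ for every subgradient.

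\smallskip\noindent\emph{Step 2: expansion.}
By the ergodic theorem and the Lipschitz property of $\rho$, almost surely $\Psi_n\to\Psi$ at rational points, and so everywhere by convexity. Subgradients of $\Psi_n$ at points tending to zero then converge to $\nabla\Psi(0)$ (Rockafellar, 1970, Theorem 24.5). With $\delta_n=\widehat\theta_n-\theta_0$, this gives
\[
\Psi_n(\delta_n)=\rho(F_n)-cJ'\delta_n+o_p(n^{-1/2}).
\]
By Assumption~\ref{a:garch}(b), $|\rho(\widehat F_n)-\Psi_n(\delta_n)|$ is bounded, with probability tending to one, by a constant times
\[
\|\delta_n\|^2\Big(\frac1n\sum_{t\le n}|\eta_tB_t|^p\Big)^{1/p}+\Big(\frac1n\sum_{t\le n}|\eta_t\epsilon_t|^p\Big)^{1/p}=O_p(n^{-1})+O_p(n^{-1/p})=o_p(n^{-1/2}).
\]
Likewise, $\widetilde\sigma_{n+1}(\widehat\theta_n)=\sigma_{n+1}\{1+D_{n+1}'\delta_n+o_p(n^{-1/2})\}$. Multiplying the two expansions proves the first claim.

\smallskip\noindent\emph{Step 3: limit law.}
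Assumption~\ref{a:garch}(d) gives $I\xi=J$ and $\Delta_{n+1}'\xi=0$, so $\Delta_{n+1}'I^{-1}J=0$. Therefore
\[
\Delta_{n+1}'\sqrt n\,\delta_n=\Delta_{n+1}'I^{-1}n^{-1/2}\sum_{t\le n}\Delta_ts(\eta_t)+o_p(1).
\]
The pairs $\big(g_\varphi(\eta_t)-\E g_\varphi(\eta_t),\ \Delta_ts(\eta_t)\big)$ are stationary ergodic martingale differences. The two components are uncorrelated because $\E\Delta_t=0$. Their variances are $V(\varphi)$ and $\E s^2(\eta_1)(I-JJ')$, and their normalized sums are asymptotically Gaussian.

We now use a blocking argument, as FHM do. As $j\to\infty$, functions of the last $j$ innovations approximate $(\sigma_{n+1},D_{n+1})$ in probability, uniformly in $n$. For fixed $j$, deleting the last $j$ summands changes the normalized sums by $o_p(1)$ and makes them independent of those innovations. Hence the sums and $(\sigma_{n+1},D_{n+1})$ converge jointly to independent limits. The continuous mapping theorem gives the limit law, since $\Delta_{n+1}'I^{-1}(I-JJ')I^{-1}\Delta_{n+1}=\Delta_{n+1}'I^{-1}\Delta_{n+1}$. The comparison of variances follows from Theorem~\ref{thm:eff}(i).
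\end{proof}

\subsection{High capital requirements}

\begin{proof}[Proof of Theorem~\ref{thm:evt}]
Put $p=1-\alpha$. We use the following consequences of Assumption~\ref{a:evt} (de Haan and Ferreira, 2006, Section 1.2 and Appendix B). The convergence $x_p\to x_0$ is locally uniform, $a_p$ is regularly varying at zero with index $-\gamma$, and $a_p/q_\alpha\to\gamma$. For each $\epsilon>0$, we have $0\le x_p(z)\le Cz^{-\gamma-\epsilon}$ for $z\le1$ and small $p$. In particular, $x_p\to x_0$ in $L^2(0,Z)$ for every finite $Z$. Constants $C$ below do not depend on $p$, $\delta$ or $\varphi$.

\smallskip\noindent\emph{Step 1: limiting problem.}
For $0<z\le1/p$, define $\bar x_p(z)=z^{-1}\int_0^zx_p$ and
\[
y_p(z)=\frac{\ES_{1-pz}-\ES_\alpha}{a_p}=\bar x_p(z)-\bar x_p(1),\qquad L_p(z)=\frac{p}{a_p^2}\Cov(g_{1-pz},g_\alpha)\ge0 .
\]
Explicitly,
\[
L_p(z)=\frac1z\int_0^{\min(z,1)}\{x_p(y)-x_p(z)\}x_p(y)\dd y-p\,\{\bar x_p(z)-x_p(z)\}\,\bar x_p(1).
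\]
Both functions converge locally uniformly on $(0,\infty)$. In terms of $x=x_0(z)>-1/\gamma$, the limits are $y_0=x/(1-\gamma)$ and
\[
(1-\gamma)(1-2\gamma)L_0=\begin{cases}(1+\gamma x)(2+x),&x\ge0,\\ (1+\gamma x)^{1/\gamma}\{2-(1-2\gamma)x\},&x\le0.\end{cases}
\]
Both branches have tangent $2+(1+2\gamma)x$ at zero. The first is convex. So is the second, whose second derivative is $(1+\gamma x)^{1/\gamma-2}\{2\gamma-(1-2\gamma)(1+\gamma)x\}$. Hence
\begin{equation}\label{eq:limline}
L_0(z)\ge L_0(1)+\lambda y_0(z),\qquad\lambda=\frac{1+2\gamma}{1-2\gamma}.
\end{equation}
Since $2/(1+2\gamma)<1/\gamma$, the right-hand side is negative at some $Z>1$. Moreover, $V_{1-p}\sim L_0(1)a_p^2/p$ is regularly varying at zero with index $-1-2\gamma$.

\smallskip\noindent\emph{Step 2: the far tail.}
Let $\varphi$ satisfy $\rho_\varphi(F)\ge\ES_\alpha(F)$ and $V(\varphi)\le V_\alpha$. Regard $\mu$ as a measure in $z=(1-\beta)/p$. As $\varphi\ge pz\,\varphi(1-pz)\,\varphi_{1-pz}$, we have $V_\alpha\ge\{pz\,\varphi(1-pz)\}^2V_{1-pz}$. Potter's bounds then give $p\,\varphi(1-pz)\le Cz^{\gamma-1/2-\epsilon}$ for $z\le1$. With $\epsilon=1/8$ and $\delta<1$, Tonelli's theorem yields
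\[
\int_{z<\delta}\bar x_p(z)\,\mu(\mathrm dz)\le\int_0^\delta x_p(y)\,p\,\varphi(1-py)\dd y\le C\delta^{1/4}.
\]
For $z\le1$, we have $\bar x_p(z)\ge\bar x_p(1)\to1/(1-\gamma)$, and so $L_p(1)+\lambda y_p(z)\le C\bar x_p(z)$.

\smallskip\noindent\emph{Step 3: efficiency of ES.}
Compare $L_p$ with $L_p(1)+\lambda y_p$ on three ranges. On $[\delta,Z]$, use \eqref{eq:limline} and uniform convergence. On $z>Z$, the second function is negative for small $p$, because $y_p$ is decreasing. On $z<\delta$, use Step 2 and $L_p\ge0$. Since $\int y_p\dd\mu\ge0$, we obtain
\[
\frac p{a_p^2}\Cov(g_\varphi,g_\alpha)=\int L_p\dd\mu\ge L_p(1)-C\delta^{1/4}-o(1),
\]
uniformly in $\varphi$. Letting $p\to0$ and then $\delta\to0$ gives $\Cov(g_\varphi,g_\alpha)\ge\{1-o(1)\}V_\alpha$. By the Cauchy--Schwarz inequality, $V(\varphi)\ge\{1-o(1)\}V_\alpha$. This proves the first limit.

\smallskip\noindent\emph{Step 4: expectiles.}
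Let $c=\ES_\alpha(F)$ and $\beta=F(c)$. Since $(c-q_\alpha)/a_p\to1/(1-\gamma)$, we have $(1-\beta)/p\to z_0=(1-\gamma)^{1/\gamma}$. Then $e(c)/a_p\to(1-\gamma)^{-2}$ and $e(c)/c\to\gamma/(1-\gamma)$. So the weight in \eqref{eq:xp} satisfies $\omega\to1-\gamma$. As $V_\beta\to\infty$ and $\Var X$ is fixed,
\[
\frac{V_\alpha^{\XP}}{V_\alpha}=\frac{\Var\{(1-\omega)X+\omega g_\beta(X)\}}{V_\alpha}\sim\omega^2\,\frac{V_\beta}{V_\alpha}\longrightarrow(1-\gamma)^2z_0^{-1-2\gamma}=(1-\gamma)^{-1/\gamma}.
\]
Finally, $c=O(p^{-\gamma-\epsilon})$ for every $\epsilon>0$, so $c^2/V_\alpha\to0$. The first-step term in $W_{n+1}$ is therefore negligible in every state.
\end{proof}

\end{document}
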